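\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\M}{\underline{\mathbf{M}}}
\newcommand{\MF}[1]{\underline{\mathbf{Mf}}_{#1}}
\newcommand{\MS}[1]{\mathbf{Mf}_{#1}}
\newcommand{\HF}{\underline{\mathbf{Hilb}}^{p(t)}_n}
\newcommand{\HS}{\mathbf{Hilb}^{p(t)}_n}
\newcommand{\StF}{\underline{\mathbf{St}}^{\sigma}_J}
\newcommand{\StS}{\mathbf{St}^{\sigma}_J}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
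\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{On the embedding of marked schemes in Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marked schemes are explicit affine charts and strata of Hilbert schemes. Lella and Roggero proved that they represent natural functors over $\ZZ$, and that the marked scheme of a truncation $J_{\geq s}$ of a saturated strongly stable ideal is locally closed in the Hilbert scheme, and open once $s$ reaches an explicit bound. We give a short, self-contained proof of this theorem. Openness is obtained for the union of the marked functors of all the truncations, directly from flatness and Nakayama's lemma. No Grassmannian, sheaf cohomology, regularity bound or syzygy module is needed. The exact comparison of consecutive truncations, the algorithmic equations and the application to Gr\"obner strata are included.
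\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to give an elementary proof of the main theorem of Lella and Roggero \cite{LR}. For a strongly stable ideal $J$, consider the homogeneous ideals $I\subseteq A[x_0,\dots,x_n]$ whose quotient is free on the monomials outside $J$. The theorem has three parts. First, these ideals form a functor represented by an explicit affine scheme $\MS{J}$ \cite[Theorem 2.6]{LR}. Second, if $J$ is saturated, then $\MS{J_{\geq s-1}}$ is closed in $\MS{J_{\geq s}}$, and the generators of $J$ tell exactly when the two are equal \cite[Theorem 3.4]{LR}. Third, $\MS{J_{\geq s}}$ is then locally closed in the Hilbert scheme, and it is open for $s\geq\rho-1$, where $\rho$ is the largest degree of a minimal generator divisible by $x_1$ \cite[Corollary 4.3]{LR}.

Over a field, marked schemes were introduced by Cioffi and Roggero \cite{CR}. Their behaviour under truncation was determined in \cite{BCLR}, and their relation to the Hilbert scheme in \cite{BLR}. The proof in \cite{LR} begins with a structure theorem for the ideal generated by a marked set. Truncations are compared by constructing inverse homomorphisms between coordinate rings, and strictness is referred to a tangent space computation in \cite{BCLR}. For openness, Gotzmann's regularity theorem is used to map the Hilbert scheme to a Grassmannian, and a marked scheme is identified with the preimage of a Pl\"ucker chart.

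Later work has enlarged the scope of the theory. Ceria, Mora and Roggero \cite{CMR} and Bertone, Cioffi and Roggero \cite{BCR} treat quasi-stable ideals by means of noetherian confluent reduction relations. Open covers by marked schemes are constructed for loci of bounded regularity in \cite{BBR} and for Quot schemes in \cite{ABRS}, in both cases through regularity and Grassmannians. For Hilbert schemes of points, affine charts that avoid these two tools are known \cite{GLS}.

In this paper we avoid them for every Hilbert polynomial. A regularity bound serves to provide one degree that works for all flat families. We let the degree depend on the family, and show by Nakayama's lemma that the \emph{union} of the marked functors of the ideals $J_{\geq s}$ is open in the Hilbert functor (Proposition \ref{prop:open}). The uniform degree then comes from the second part of the theorem, which says that the union is reached at $s=\rho-1$ (Theorem \ref{th:hilb}).

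The first two parts also have direct proofs. Representability follows from the right exactness of the tensor product (Theorem \ref{th:rep}). Truncation is inverted by taking the colon ideal $(I:x_0)$, and one first-order deformation shows when it is not surjective (Theorem \ref{th:trunc}). From the theory of marked bases we need only a spanning lemma of \cite{CR}, whose short proof is included. Grothendieck's existence theorem \cite{Gro} is used only to speak of subschemes instead of subfunctors. All the arguments work for stable ideals, so we state the results in that generality.

To recover the complements given in \cite{LR}, we also show that the usual algorithm computes the equations of $\MS{J}$ over $\ZZ$ (Proposition \ref{prop:eq}) and that Gr\"obner strata are closed in marked schemes (Theorem \ref{th:groebner}). Neither fact is used in the proof of the main theorem. The last section works out an example with three points in the plane.

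\section{Marked sets}

Rings are commutative and noetherian. We write $A[\xx]=A[x_0,\dots,x_n]$, with $n\geq 1$ and $x_0<\dots<x_n$. All ideals of $A[\xx]$ are homogeneous, a subscript $d$ denotes the part of degree $d$, and $\langle H\rangle$ is the $A$-module generated by $H$. The smallest variable dividing a monomial $u\neq 1$ is denoted by $\min u$.

The letter $J$ stands for a proper monomial ideal, over any ring of coefficients. Its set of minimal monomial generators is $\B_J$, and the set of monomials outside $J$ is $\cN=\cN(J)$.

\begin{definition}
The ideal $J$ is \emph{stable} if $x_iu/\min u\in J$ for every monomial $u\in J$ and every $x_i\geq \min u$. A \emph{$J$-marked set} is a set $F=\{f_b\mid b\in\B_J\}$ of polynomials
\[
f_b=b-\sum_{v\in\cN_{\deg b}}c_{b,v}\,v,\qquad c_{b,v}\in A.
\]
It is a \emph{$J$-marked basis} if $A[\xx]=(F)\oplus\langle\cN\rangle$.
\end{definition}

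Strongly stable ideals are stable, and so are the truncations $J_{\geq s}$ of a stable ideal. The first lemma below is a standard property of stable ideals (cf.~\cite{EK}). The second, together with its proof by minimal counterexample, goes back to \cite[Theorem 2.2]{CR}.

\begin{lemma}\label{lem:min}
If $J$ is stable and $u\in J\setminus\B_J$ is a monomial, then $u/\min u\in J$.
\end{lemma}
\begin{proof}
Write $u=x_iu'$ with $u'\in J$. If $x_i=\min u$, we are done. Otherwise $\min u'=\min u<x_i$, and $u/\min u=x_iu'/\min u'\in J$.
\end{proof}

\begin{lemma}\label{lem:span}
If $J$ is stable and the ideal $I$ contains a $J$-marked set, then $A[\xx]=I+\langle\cN\rangle$.
\end{lemma}
\begin{proof}
Any monomial outside $W:=I+\langle\cN\rangle$ lies in $J\setminus\B_J$. Suppose there are such monomials. Among those of least degree, choose $u$ with $x_j:=\min u$ as small as possible. Modulo $I$, the monomial $u/x_j$ is a combination of monomials $v\in\cN_{\deg u-1}$, so $x_jv\notin W$ for one of them. By the choice of $u$ we have $\min(x_jv)=x_j$. Lemma \ref{lem:min} gives $v\in J$, a contradiction.
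\end{proof}

\section{Representability of marked functors}

Let $J$ be stable. The \emph{marked functor} is defined by
\[
\MF{J}(A):=\big\{\text{ideals } I\subseteq A[\xx]\ \big|\ A[\xx]=I\oplus\langle\cN\rangle\big\}.
\]
A homomorphism $A\to B$ sends $I$ to $IB[\xx]$. This ideal lies in $\MF{J}(B)$, because $B[\xx]/IB[\xx]=(A[\xx]/I)\otimes_AB$ is free on $\cN$.

\begin{notation}
Let $\CC$ be the finite set of variables $C_{b,v}$, with $b\in\B_J$ and $v\in\cN_{\deg b}$. Let $\mathcal F\subseteq\ZZ[\CC][\xx]$ be the $J$-marked set with coefficients $C_{b,v}$. We denote by $\mathfrak I_J\subseteq\ZZ[\CC]$ the ideal generated by the coefficients of the elements of $(\mathcal F)\cap\langle\cN\rangle$, viewed as polynomials in $\xx$.
\end{notation}

\begin{theorem}\label{th:rep}
Let $J$ be a stable ideal.
\begin{enumerate}[(i)]
\item Every $I\in\MF{J}(A)$ contains exactly one $J$-marked set, and is generated by it.
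\item The scheme $\MS{J}:=\Spec\ZZ[\CC]/\mathfrak I_J$ represents $\MF{J}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The only choice for $f_b$ is the component of $b$ in $I$ with respect to $I\oplus\langle\cN\rangle$, and these components form a marked set $F$. We have $A[\xx]=(F)+\langle\cN\rangle$ by Lemma \ref{lem:span}. Since $(F)\subseteq I$ and $I\cap\langle\cN\rangle=0$, it follows that $I=(F)$.

(ii) By (i), $\MF{J}(A)$ is naturally the set of marked bases in $A[\xx]$. A marked set $F$ is the image of $\mathcal F$ under a unique homomorphism $\phi\colon\ZZ[\CC]\to A$. Put $K:=(\mathcal F)\cap\langle\cN\rangle$. By Lemma \ref{lem:span}, the sequence of $\ZZ[\CC]$-modules
\[
K\longrightarrow\langle\cN\rangle\longrightarrow\ZZ[\CC][\xx]/(\mathcal F)\longrightarrow 0
\]
is exact. Tensoring with $A$ presents $A[\xx]/(F)$ as the free $A$-module on $\cN$ modulo the image of $K\otimes A$. Hence $F$ is a marked basis exactly when this image is zero, that is, when $\phi(\mathfrak I_J)=0$.
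\end{proof}

The rest of this section identifies $\MS{J}$ with the scheme computed in \cite{BCLR,LR} and is not needed later. Given a marked set $F$, call a product $wf_b$ \emph{admissible} if $w$ is a monomial in the variables $x_j\leq\min b$. Let $L$ be the $A$-module generated by the admissible products. A \emph{remainder} of a polynomial $h$ is an element $g\in\langle\cN\rangle$ with $h-g\in L$. The descent in the next proof is taken from \cite{BCLR}, and the double induction from \cite[Theorem 1.10]{LR}.

\begin{proposition}\label{prop:eq}
Every polynomial has a remainder. For $F=\mathcal F$, choose a remainder of $x_if_b$ for each $b\in\B_J$ and each $x_i>\min b$. The coefficients of these remainders generate $\mathfrak I_J$.
\end{proposition}
\begin{proof}
By repeated use of Lemma \ref{lem:min}, every monomial of $J$ can be written as $wb$ with $wf_b$ admissible. This expression is unique: $b$ is the product of the $\deg b$ largest variables of $wb$, counted with multiplicity, so of two candidates for $b$ one divides the other.

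Modulo $L$, the monomial $wb$ is a combination of monomials $wv$ with $v\in\cN$. Suppose $wv=w'b'$ with $w'f_{b'}$ admissible. As $b'\nmid v$, some variable of $b'$ has a larger exponent in $w$ than in $w'$, and no greater variable occurs in $w'$. So $w'$ is lexicographically smaller than $w$, and remainders exist by induction on $w$.

Let $\mathfrak a$ be the ideal generated by the coefficients in the statement. The remainders lie in $(\mathcal F)\cap\langle\cN\rangle$, so $\mathfrak a\subseteq\mathfrak I_J$. For the other inclusion, by Theorem \ref{th:rep} it suffices to show that the image $F$ of $\mathcal F$ over $A=\ZZ[\CC]/\mathfrak a$ is a marked basis.

Over this ring all the $x_if_b$ lie in $L$. We prove $x_iL_d\subseteq L$ by induction on $d$ and, for fixed $d$, on $i$. Let $wf_b$ be admissible of degree $d$. If $w=1$ or $x_i\leq\min b$, then $x_iwf_b\in L$. Otherwise $w=x_jw'$ with $j<i$, and $x_iwf_b=x_j(x_iw'f_b)\in x_jL_d\subseteq L$. Thus $L=(F)$. The admissible products of degree $d$ and the monomials of $\cN_d$ together generate the free module $A[\xx]_d$, and their number is its rank. So they form a basis, and $A[\xx]=(F)\oplus\langle\cN\rangle$.
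\end{proof}

The Eliahou--Kervaire $S$-polynomials used in \cite[Corollary 2.13]{LR} differ from the $x_if_b$ by admissible products, so they have the same remainders.

\section{Marked schemes of truncations}

In this section $J$ is stable and saturated. If $x_0v\in J$ for a monomial $v$, then $x_iv\in J$ for all $i$ by stability, and hence $v\in J$. In other words,
\begin{equation}\label{eq:x0}
x_0\,\cN\subseteq\cN .
\end{equation}
In particular, $x_0$ divides no element of $\B_J$.

For $s\geq 0$ we set $\M_s:=\MF{J_{\geq s}}$, while $\cN$ still means $\cN(J)$. Thus $I\in\M_s(A)$ if and only if
\[
I_d=0\quad\text{for } d<s,\qquad A[\xx]_d=I_d\oplus\langle\cN_d\rangle\quad\text{for } d\geq s .
\]
For such an ideal and a form $f$ of degree $d\geq s$, let $\nu(f)$ be the unique element of $\langle\cN_d\rangle$ congruent to $f$ modulo $I$. By \eqref{eq:x0} we have $\nu(x_0^kf)=x_0^k\nu(f)$, so that
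\begin{equation}\label{eq:det}
f\in I\quad\Longleftrightarrow\quad x_0^kf\in I\qquad(\deg f\geq s,\ k\geq0).
\end{equation}
Hence $I$ is determined by its components of large degree (cf.~\cite[Proposition 3.2]{LR}). In particular, the map $I\mapsto I_{\geq s}$ identifies $\M_{s-1}$ with a subfunctor of $\M_s$.

In the following proof, the use of multiplication by $x_1$ comes from \cite[Theorem 3.4]{LR}, and the idea of detecting strictness to first order comes from \cite[Theorem 5.7]{BCLR}.

\begin{theorem}\label{th:trunc}
Let $J$ be a saturated stable ideal and let $s\geq 1$. Then $\MS{J_{\geq s-1}}$ is the closed subscheme of $\MS{J_{\geq s}}$ defined by the coordinates $C_{x_0u,v}$, where $u$ is a monomial of $J_{s-1}$ and $v\in\cN_s$ is not divisible by $x_0$. Moreover,
\begin{enumerate}[(i)]
\item the two schemes are equal if $J_{s-1}=0$, or if $x_1$ divides no element of $\B_J$ of degree $s+1$;
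\item in all other cases the inclusion is strict.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion says that an ideal $I\in\M_s(A)$ belongs to $\M_{s-1}(A)$ if and only if
\begin{equation}\label{eq:div}
x_0\ \text{ divides }\ \nu(x_0u)\qquad\text{for every monomial } u\in J_{s-1}.
\end{equation}
If $I=I'_{\geq s}$ with $I'\in\M_{s-1}(A)$, then $u$ is congruent modulo $I'$ to some $a\in\langle\cN_{s-1}\rangle$, and $\nu(x_0u)=x_0a$.

Conversely, assume \eqref{eq:div} and consider the ideal $I':=(I:x_0)_{\geq s-1}$. We have $I'_{\geq s}=I$ by \eqref{eq:det}. In degree $s-1$, we have $A[\xx]_{s-1}=I'_{s-1}+\langle\cN_{s-1}\rangle$ by \eqref{eq:div}, and the sum is direct by \eqref{eq:x0}. So $I'\in\M_{s-1}(A)$.

\smallskip
(i) If $J_{s-1}=0$, condition \eqref{eq:div} is empty. In the other case, take $I\in\M_s(A)$ and a monomial $u\in J_{s-1}$, and write $\nu(x_0u)=x_0a+h$, where $h$ does not involve $x_0$. For each monomial $v$ of $h$ we have $x_1v\notin\B_J$ and $\min(x_1v)=x_1$, so $x_1v\in\cN$ by Lemma \ref{lem:min}. Since $h\equiv x_0(u-a)$ modulo $I$, we get
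\[
x_1h=\nu(x_1h)=x_0\,\nu\big(x_1(u-a)\big).
\]
The left-hand side does not involve $x_0$. Hence $h=0$, and \eqref{eq:div} holds.

\smallskip
(ii) Now $\B_J$ contains a monomial $b$ of degree less than $s$ and a monomial $x_1w$ of degree $s+1$. Then $w\in\cN_s$ is not divisible by $x_0$, and $x_iw\in J$ for all $i\geq1$ by stability. Let $A=R[\varepsilon]/(\varepsilon^2)$, with $R$ any nonzero ring, and let $J^\circ$ be the $A$-module generated by the monomials of $J_{\geq s}$ that are not of the form $x_0^kb$. It is an ideal: by \eqref{eq:x0} and the minimality of $b$, a monomial of $J$ that divides some $x_0^kb$ is itself of this form. Put
\[
g:=x_0^{s-\deg b}\,b-\varepsilon w,\qquad I:=J^\circ+\big\langle x_0^kg\ \big|\ k\geq0\big\rangle .
\]
We have $\varepsilon J_{\geq s}\subseteq I$, so $x_ix_0^kg\in J^\circ+\varepsilon J_{\geq s}\subseteq I$ for $i\geq1$. Thus $I$ is an ideal. For $d\geq s$, the module $I_d$ is generated by the monomials of $J_d$, one of them modified by $-\varepsilon x_0^{d-s}w\in\langle\cN_d\rangle$. Therefore $I\in\M_s(A)$. But $\nu(x_0^{s-\deg b}b)=\varepsilon w$, so \eqref{eq:div} fails.
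\end{proof}

\section{Marked schemes inside Hilbert schemes}

Let $J$ again be stable and saturated, and let $p(t)$ be the polynomial with $p(d)=|\cN_d|$ for $d\gg0$. The set $\HF(A)$ consists of the closed subschemes of $\PP^n_A$ that are flat over $A$ and whose fibres have Hilbert polynomial $p(t)$. This functor is represented by a projective $\ZZ$-scheme $\HS$ \cite{Gro}.

Recall that every closed subscheme of $\PP^n_A$ is defined by a homogeneous ideal, and that two ideals define the same subscheme if and only if they agree in all large degrees. For $I\in\M_s(A)$, the graded pieces of $A[\xx]/I$ are free, of rank $p(d)$ for $d\gg0$, so $\Proj A[\xx]/I\in\HF(A)$. This subscheme determines $I$ by \eqref{eq:det}. We thus have a chain of subfunctors
\[
\M_0\subseteq\M_1\subseteq\dots\subseteq\M_\infty\subseteq\HF,\qquad\text{where}\quad \M_\infty(A):=\bigcup_{s\geq0}\M_s(A).
\]

\begin{lemma}\label{lem:flat}
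Let $I$ be any ideal with $\Proj A[\xx]/I\in\HF(A)$, and let $s\geq0$. Then
\[
I \text{ contains a $J_{\geq s}$-marked set}\quad\Longleftrightarrow\quad I_{\geq s}\in\M_s(A).
\]
\end{lemma}
\begin{proof}
$(\Leftarrow)$ This follows from Theorem \ref{th:rep}(i).

$(\Rightarrow)$ Put $Q:=A[\xx]/I$ and $K_d:=I\cap\langle\cN_d\rangle$. Lemma \ref{lem:span}, applied to $J_{\geq s}$, gives exact sequences
\begin{equation}\label{eq:seq}
0\longrightarrow K_d\longrightarrow\langle\cN_d\rangle\longrightarrow Q_d\longrightarrow0\qquad(d\geq s).
\end{equation}
We must show that $K_d=0$ for $d\geq s$. We may assume that $A$ is local, with residue field $\kappa$. By \eqref{eq:x0}, multiplication by $x_0$ embeds $K_d$ in $K_{d+1}$, so it is enough to treat $d\gg0$.

The graded $A[\xx]$-module $T:=\Tor_1^A(Q,\kappa)$ is finitely generated, as one sees by resolving $\kappa$ by finite free $A$-modules. Each graded piece of $Q[x_i^{-1}]$ is isomorphic to the coordinate ring of the chart $x_i\neq0$ of $\Proj Q$, and so is flat over $A$. Hence $T[x_i^{-1}]=0$ for all $i$, and $T_d=0$ for $d\gg0$. For such $d$, the sequence \eqref{eq:seq} stays exact after tensoring with $\kappa$. Consequently
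\[
\dim_\kappa K_d\otimes\kappa=|\cN_d|-\dim_\kappa Q_d\otimes\kappa=p(d)-p(d)=0\qquad(d\gg0),
\]
and $K_d=0$ by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop:open}
The subfunctor $\M_\infty$ of $\HF$ is open.
\end{proposition}
\begin{proof}
Let $X=\Proj A[\xx]/I\in\HF(A)$. We need an open set $U\subseteq\Spec A$ such that, for every $A$-algebra $B$, the base change $X_B$ lies in $\M_\infty(B)$ if and only if $\Spec B$ maps into $U$.

Let $m\geq 0$ bound the degrees of the elements of $\B_J$. For $d\geq m$, put
\[
E_d:=A[\xx]_d\big/\big(I_d+\langle\cN_d\rangle\big),\qquad U_d:=\Spec A\setminus\Supp E_d .
\]
As $E_d$ is a finite $A$-module, $U_d$ is open. Moreover,
\begin{align*}
\Spec B\text{ maps into }U_d\quad&\Longleftrightarrow\quad E_d\otimes_AB=0\\
&\Longleftrightarrow\quad IB[\xx]\text{ contains a $J_{\geq d}$-marked set}\\
&\Longleftrightarrow\quad (IB[\xx])_{\geq d}\in\M_d(B).
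\end{align*}
The first equivalence is Nakayama's lemma. The second holds because the minimal generators of $J_{\geq d}$ are the monomials of $J_d$. The third is Lemma \ref{lem:flat}.

The last condition passes from $d$ to $d+1$, so $U_d\subseteq U_{d+1}$. It holds for some $d$ if and only if $X_B\in\M_\infty(B)$, because every ideal defining $X_B$ agrees with $IB[\xx]$ in large degrees. Since $\Spec B$ is quasi-compact, it maps into some $U_d$ if and only if it maps into $U:=\bigcup_{d\geq m}U_d$.
\end{proof}

\begin{theorem}\label{th:hilb}
Let $J$ be a saturated stable ideal, and let $\rho$ be the largest degree of an element of $\B_J$ divisible by $x_1$, with $\rho=0$ if there is none. For $s\geq0$, the morphism $\MS{J_{\geq s}}\to\HS$ given by $I\mapsto\Proj A[\xx]/I$ is
\begin{enumerate}[(i)]
\item an open embedding if $s\geq\rho-1$;
\item a locally closed embedding if $s<\rho-1$.
\end{enumerate}
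\end{theorem}
\begin{proof}
(i) By Theorem \ref{th:trunc}(i) we have $\M_s=\M_{s+1}=\dots=\M_\infty$, which is open by Proposition \ref{prop:open}.

(ii) By Theorem \ref{th:trunc}, $\M_s$ is closed in $\M_{\rho-1}$, which is open by (i).
\end{proof}

\begin{remark}
Let $r$ be the Gotzmann number of $p(t)$ and let $I_X$ denote the saturated ideal of $X$. The Pl\"ucker chart of \cite[Section 4]{LR} consists of those $X\in\HF(A)$ for which $(I_X)_{\geq r}$ is generated by a $J_{\geq r}$-marked set. Such an $X$ lies in $\M_r(A)$ by Lemma \ref{lem:flat}. Conversely, if $I\in\M_r(A)$ defines $X$, then $I=(I_X)_{\geq r}$ by \eqref{eq:det}, and Theorem \ref{th:rep}(i) applies. So this chart equals $\M_r$, which is \cite[Corollary 4.2]{LR}.
\end{remark}

If a stable ideal is not a truncation of a saturated one, different members of its marked family may define the same subscheme of $\PP^n$ \cite[Example 3.1]{LR}. Passing to cones removes this obstacle.

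\begin{corollary}\label{cor:cone}
For every stable ideal $J$, saturated or not, $\MS{J}$ is a locally closed subscheme of a Hilbert scheme of $\PP^{n+1}$.
\end{corollary}
\begin{proof}
Adjoin a variable $y<x_0$. The extension $J'$ of $J$ is stable and saturated. A $J$-marked set $F$ is the same thing as a $J'$-marked set that does not involve $y$. Since $A[y,\xx]/(F)=(A[\xx]/(F))[y]$, it is a $J$-marked basis if and only if it is a $J'$-marked basis. So $\MS{J}$ is the closed subscheme of $\MS{J'}$ defined by the $C_{b,v}$ with $y\mid v$. Now apply Theorem \ref{th:hilb} to $J'$, with $s=0$.
\end{proof}

\section{Gr\"obner strata}

Let $\sigma$ be a term ordering and let $J$ be stable. We denote by $\StF(A)$ the set of monic ideals $I\subseteq A[\xx]$ with initial ideal $J$. This means that every monomial of $J$ is the leading term, with coefficient $1$, of an element of $I$, and that no nonzero element of $I$ has its leading monomial in $\cN$. The next statement contains \cite[Theorem 5.3]{LR}. For Hilbert schemes of points, the embedding of Gr\"obner strata is due to Lederer \cite{Led}.

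\begin{theorem}\label{th:groebner}
The functor $\StF$ is represented by the closed subscheme $\StS$ of $\MS{J}$ defined by the $C_{b,v}$ with $v>_\sigma b$. In particular, if $J$ is a truncation of a saturated stable ideal with Hilbert polynomial $p(t)$, then $\StS$ is locally closed in $\HS$.
\end{theorem}
\begin{proof}
Suppose that every monomial of $J$ is the leading term of an element of $I$. Induction along $\sigma$ gives the following property:
\begin{equation}\label{eq:smaller}
\text{modulo $I$, each monomial $u\in J$ is a combination of monomials $v\in\cN$ with $v<_\sigma u$.}
\end{equation}
If $I\in\StF(A)$, then \eqref{eq:smaller} holds and $I\cap\langle\cN\rangle=0$. So $I\in\MF{J}(A)$, and its marked basis has $c_{b,v}=0$ for $v>_\sigma b$.

Conversely, let $I$ be generated by a marked basis of this kind. Each monomial $wb$ of $J$ is the leading term of $wf_b$, so \eqref{eq:smaller} holds. Suppose that an element of $I$ has leading monomial $v\in\cN$. Rewriting its monomials in $J$ by \eqref{eq:smaller} leaves the coefficient of $v$ unchanged and yields a nonzero element of $I\cap\langle\cN\rangle$, which is impossible. Hence $I\in\StF(A)$.

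The last assertion follows from Theorem \ref{th:hilb}.
\end{proof}

\section{\texorpdfstring{Example: the truncations of $(x_2,x_1^3)$}{Example: the truncations of (x2, x1\^{}3)}}

Let $J=(x_2,x_1^3)\subseteq\ZZ[x_0,x_1,x_2]$. Here $\cN_d=\{x_0^d,\,x_0^{d-1}x_1,\,x_0^{d-2}x_1^2\}$ for $d\geq2$, so $p(t)=3$, and $\rho=3$. Theorem \ref{th:trunc} gives $\M_0=\M_1\subsetneq\M_2=\M_\infty$.

Setting $x_0=1$ identifies $\M_2(A)$ with the set of quotients of $A[x_1,x_2]$ that are free on $1,x_1,x_1^2$. These are the algebras
\[
A[x_1,x_2]\big/\big(x_2-a_2x_1^2-a_1x_1-a_0,\ \ x_1^3-c_2x_1^2-c_1x_1-c_0\big),
\]
so the open subscheme $\MS{J_{\geq2}}$ of $\mathbf{Hilb}^3_2$ is an affine space $\mathbb A^6$. For $s=2$, the only coordinate listed in Theorem \ref{th:trunc} is $C_{x_0x_2,\,x_1^2}=a_2$. Hence $\MS{J}\simeq\mathbb A^5$ is the locus of collinear subschemes in this chart. The deformation used to prove strictness is given by $g=x_0x_2-\varepsilon x_1^2$, which bends the line $x_2=0$ into a conic.

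\end{document}
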